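\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

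\title{Strong $\varepsilon$-free independence in the thermodynamic limit.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sums of independent random matrices acting on a few legs each of $(\C^N)^{\otimes n}$.
We show that their norm is that of the corresponding sum of $\varepsilon$-free variables, up to an error per leg which tends to zero with $N$, uniformly in $n$ and in the pattern of overlaps.
For GUE matrices acting on between two and $k$ legs the error is $O_k((\log N/N)^{2/3})$, and all-to-all interactions are allowed.
We also treat the free energy at all temperatures and, in bounded degree, Haar unitaries and unitarily invariant matrices.
The proof rests on an exact formula comparing multiplication by a GUE matrix with an $\varepsilon$-free semicircular variable.
\end{abstract}

\maketitle

\section{Introduction.}
$\varepsilon$-free independence, due to M\l{}otkowski \cite{Ml} and developed by Speicher and Wysocza\'nski \cite{SW}, describes families in which some pairs of variables are classically independent and the others are free.
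Charlesworth and Collins \cite{CC} proved that it governs the large $N$ moments of independent unitarily invariant matrices acting on prescribed legs of $(\C^N)^{\otimes n}$.
Morampudi and Laumann \cite{ML} arrived at the same structure from physics: the legs are $n$ particles with $N$ levels each, and a sum of such matrices is a generic local Hamiltonian.

Two things separate these results from many-body theory.
The first is that a ground state energy is an extreme eigenvalue, which limits of moments do not determine.
This is a question of strong convergence, in the sense of Haagerup--Thorbj\o rnsen \cite{HT} and Collins--Male \cite{CM}.
For matrices on two disjoint legs it was raised by Hayes \cite{Ha} in connection with the Peterson--Thom conjecture, and answered by Belinschi--Capitaine \cite{BC} and Bordenave--Collins \cite{BoC}.
For overlapping legs it was posed by Magee--Thomas \cite{MT} and Collins--Yuan \cite{CY}, and settled for GUE matrices by Chen, Garza-Vargas and van Handel \cite[Theorem 9.8]{CGV}.

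The second is the order of limits.
The theorems just quoted fix $n$ and let $N\to\infty$, whereas in a many-body system $N$ is fixed and $n\to\infty$.
One might hope to deal with the legs one at a time, regarding the others as matrix coefficients.
But the estimates of \cite{CGV} allow coefficients of dimension $e^{o(N)}$, and by a result of Pisier \cite{Pi} strong convergence can fail for coefficients of dimension $e^{CN^2}$.
Here the dimension is $N^{n-1}$, with $n$ arbitrary.

Our purpose is to show that $\varepsilon$-freeness nevertheless determines the ground state energy per leg, and the free energy per leg, with an error that is \emph{independent of the number of legs}.
No geometric assumption is made, so that expanders and mean-field spin glasses are included.
The argument does not use earlier strong convergence theorems.
For fixed $n$ it gives a short proof of the norm bound of \cite{CGV}, now with a rate at the Tracy--Widom scale $N^{-2/3}$ up to a logarithm.

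We begin by replacing a Gaussian matrix by a deterministic operator on a Fock space, as do Basu--Kothari--Midha \cite{BKM} and Bandeira--Kunisky--Nizi\'c-Nikolac--Pesenti--Wang \cite{BK1,BK2}.
The new ingredient is an embedding of the equivariant part of that space into a multiple of the $\varepsilon$-free Fock space, under which the error made on each matrix involves only the legs on which it acts.
It comes from a factorization of Jucys \cite{Ju} which is familiar in Weingarten calculus \cite{MN}.

Section~\ref{sec:prelim} collects background.
The models and the main theorems are in Section~\ref{sec:model}.
In Section~\ref{sec:formula} we construct the embedding and deduce the results on GUE matrices.
Section~\ref{sec:further} treats other ensembles, and gives applications to mean-field models and to computational hardness.

\section{Preliminaries.}
\label{sec:prelim}

Throughout, $S$ is a set of $n$ \emph{legs}, $V$ is a finite index set, and each $v\in V$ comes with a subset $K_v\subseteq S$ such that $1\le\kappa\le\#K_v\le k$.
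We put $\varepsilon_{vw}=1$ if $K_v\cap K_w=\emptyset$, and $\varepsilon_{vw}=0$ otherwise.
We write $\tr$ for the normalized trace and $\lmax$ for the top of the spectrum.
Constants $C_k$, $C_{k,q}$ depend only on their subscripts.

\begin{defn}
Let $\cW$ be the monoid of words in $V$, modulo the relations $vw=wv$ for $\varepsilon_{vw}=1$.
On $\cF=\ell^2(\cW)$ set $\ell_v\delta_u=\delta_{vu}$ and $x_v=\ell_v+\ell_v^*$, and let $\tau$ be the vector state of the empty word $\delta_e$.
We call $(x_v)$ the \emph{$\varepsilon$-free semicircular family}.
\end{defn}

The $x_v$ are standard semicircular and $\varepsilon$-free, and $\tau$ is a faithful trace on the von Neumann algebra they generate; see \cite{BS,Ml,CF}.
A letter $v$ \emph{uses} the leg $s$ if $s\in K_v$.
The letters of a word $u$ which use $s$ occur in a well-defined order; we denote their number by $d_s(u)$ and call $(d_s(u))_{s\in S}$ the \emph{profile} of $u$.
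The monoid $\cW$ is cancellative, and $v$ is a left divisor of $u$ exactly when, for every $s\in K_v$, the first letter of $u$ using $s$ is $v$.
It follows that
\begin{equation}\label{eq:rel}
\ell_v^*\ell_w=\delta_{vw}+\varepsilon_{vw}\ell_w\ell_v^*.
\end{equation}

We need the following facts about a standard Gaussian vector \cite{Le}.
If $F$ is $L$-Lipschitz, then $\log\E e^{t(F-\E F)}\le t^2L^2/2$.
Consequently, for $p\geq1$ and any probability density $\rho$,
\begin{equation}\label{eq:conc}
\|F-\E F\|_{L^p}\le CL\sqrt p,\qquad \E[\rho F]\le\E F+L\sqrt{2\,\E[\rho\log\rho]}.
\end{equation}
The logarithmic Sobolev inequality states that $\E[\rho\log\rho]\le2\,\E|\nabla\sqrt\rho|^2$.

Finally, we record a standard use of Chebyshev polynomials.

\begin{lem}\label{lem:cheb}
Let $H$ be a random Hermitian $D\times D$ matrix with all moments finite, and let $\Lambda>0$ and $m\ge1$.
If $|\E\tr(Hf(H)^2)|\le\Lambda\,\E\tr f(H)^2$ for all real polynomials $f$ of degree at most $m$, then
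\[\E\|H\|\le\Lambda\cosh\frac{\log(8D)}{2m}.\]
\end{lem}

\begin{proof}
Let $\nu$ be the mean spectral distribution of $H$, and let $A$ be the compression of multiplication by the variable to the polynomials of degree at most $m$ in $L^2(\nu)$.
Then $\|A\|\le\Lambda$, and $f(A)1=f$ when $\deg f\le m$.
Taking for $f$ the Chebyshev polynomial $T_m(\cdot/\Lambda)$ gives $\E\tr T_m(H/\Lambda)^2\le1$.
So $y=\max(1,\|H\|/\Lambda)$ satisfies $\E T_m(y)^2\le2D$.
Since $T_m^2$ is convex on $[1,\infty)$, we have $T_m(\E y)^2\le2D$.
Now use $T_m(\cosh t)\ge e^{mt}/2$.
\end{proof}

\section{Description of the model.}
\label{sec:model}

\subsection{The main theorems.}
Fix $N\ge2$, and give $M_N=M_N(\C)$ and its tensor powers the inner product $\tr(a^*b)$.
For each $v$ choose an orthonormal basis $(e_{v,j})_j$ of $M_N^{\otimes K_v}$ consisting of Hermitian matrices, and set
\[X_v=N^{-\#K_v}\sum_jg_{v,j}e_{v,j},\]
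where the $g_{v,j}$ are independent standard Gaussians.
Thus the $X_v$ are independent GUE matrices with $\E X_v^2=1$.
As in \cite{CC}, we view them in $M_N^{\otimes S}$, acting trivially on the other legs.

\begin{thm}\label{thm:main}
Let $a_v$ be real numbers such that
\begin{equation}\label{eq:norm}
\sum_{v:\,s\in K_v}a_v^2\le1\qquad\text{for every }s\in S,
\end{equation}
and put $H=\sum_va_vX_v$ and $h=\sum_va_vx_v$. Then
\[-C_k\Big(\frac{\log N}{N^{\kappa}}\Big)^{1/3}\le\frac{\E\|H\|-\|h\|}{n}\le C_k\Big(\frac{\log N}{N}\Big)^{2/3}.\]
In particular, if $\kappa\ge2$ then $\big|\E\|H\|-\|h\|\big|\le C_k\,n\,(\log N/N)^{2/3}$.
\end{thm}

Division by $n$ is the natural scaling.
Indeed, with $\sigma^2=\sum_va_v^2\le n$, we will see that
\begin{equation}\label{eq:size}
\frac{\sigma^2}{2\sqrt{ek}}\le\|h\|\le2n.
\end{equation}
So the relative error is small as soon as the sums in \eqref{eq:norm} are of order one on average.

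As a map from the Gaussian coordinates to matrices with the operator norm, $X_v$ is $N^{-\#K_v/2}$-Lipschitz, and hence $H$ is $\sqrt{n/N^\kappa}$-Lipschitz.
Therefore $\|H\|/n$ differs from its mean by more than $t$ with probability at most $2e^{-nNt^2/2}$.
Since $H$ and $-H$ have the same law, concentration also shows that the theorem holds with $\lmax(H)$, or with minus the ground state energy, in place of $\|H\|$.

\begin{thm}\label{thm:free}
In the setting of Theorem~\ref{thm:main}, for $N\ge3$,
\[\sup_{\beta>0}\ \frac1{\beta n}\Big|\E\log\tr e^{\beta H}-\log\tau(e^{\beta h})\Big|\le C_k\frac{\log\log N}{\sqrt{\log N}}.\]
\end{thm}

When $n$ is smaller than $N$, the rate of Theorem~\ref{thm:main} holds for the norm of any polynomial.

\begin{thm}\label{thm:poly}
Let $P=\sum_wb_w\otimes w$ be a self-adjoint non-commutative polynomial of degree at most $q$, with $b_w\in M_D(\C)$ and $\sum_w\|b_w\|\le1$.
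If $\theta:=(n\log N+\log D)/N\le1$, then
\[\E\|P(X)\|\le\|P(x)\|+C_{k,q}\,\theta^{2/3}.\]
\end{thm}

Our last theorem returns to arbitrary $n$ and concerns other ensembles.
Let $U_v$ be independent Haar unitaries in $M_N^{\otimes K_v}$.
Say that $P=\sum_\alpha c_\alpha w_\alpha$ is \emph{local of degree $q$} if the $w_\alpha$ are monomials of length between $1$ and $q$ and, for each $v$, the sum of $|c_\alpha|$ over the monomials involving the index $v$ is at most $1$.

\begin{thm}\label{thm:bounded}
Suppose that each leg lies in $K_v$ for at most $k$ indices $v$.
In each of the following cases,
\[\big|\E\lmax(H)-\lmax(h)\big|\le\delta_N\,\#V,\]
where $\delta_N\to0$ is a sequence depending only on $k$ and on the data fixed in that case.
\begin{enumerate}
\item Fix $q$ and a finite set $\Phi$ of bounded continuous functions on $\R$.
Let $H$ be the real part of a local polynomial of degree $q$ in the $\varphi(X_v)$, $\varphi\in\Phi$, and let $h$ be the same expression in the $\varphi(x_v)$.
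\item Fix $q$.
Let $H$ be the real part of a local polynomial of degree $q$ in the $U_v,U_v^*$, and let $h$ be the same expression in $\varepsilon$-free Haar unitaries, that is, in the reduced $C^*$-algebra of the right-angled Artin group of $\varepsilon$.
\item Fix a compactly supported law $\mu$, and Hermitian matrices $A_d\in M_d(\C)$ whose spectral distributions tend to $\mu$ and whose extreme eigenvalues tend to the extremes of $\operatorname{supp}\mu$.
For $a_v\in[0,1]$, let $H=\sum_va_vU_vA_{N^{\#K_v}}U_v^*$ and $h=\sum_va_vy_v$, where the $y_v$ are $\varepsilon$-free with law $\mu$.
\end{enumerate}
\end{thm}

Case (3) is the Hamiltonian of \cite{ML}.
Independence of the terms is essential to our proofs, and we claim nothing about models in which one matrix is repeated throughout the system.

\subsection{An example.}
\label{ss:ex}
On a lattice one can compare $H$ with $h$ by cutting the system into boxes of fixed size.
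The following example shows that in general $\|h\|$ is not determined by bounded subsystems.

Let $\cG$ be a graph on $V$ with independence number $\alpha$.
Take one leg for each vertex and one for each edge, and let $K_v$ consist of $v$ and the edges at $v$; this is the first model of \cite{CC}, applied to the complement of $\cG$.
For $h=\sum_vx_v$ we have
\begin{equation}\label{eq:alpha}
2\alpha\le\|h\|\le2\sqrt{\alpha\,\#V}.
\end{equation}
The upper bound is from \cite{STY} (see also \cite{CMi}), and follows from $\sum_v\ell_v\ell_v^*\le\alpha$ and the Cauchy--Schwarz inequality.
For the lower bound, compress $h$ to the words in a largest independent set.

Now there are $\Delta$-regular graphs of arbitrarily large girth with $\alpha=\#V/2$, and others with $\alpha=O(\#V\log\Delta/\Delta)$ \cite{Bol}.
They are locally indistinguishable.
Yet by Theorem~\ref{thm:main}, once $\Delta$ and then $N$ are fixed large enough, their Hamiltonians have very different energies per leg.

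Let us also note that the error in Theorem~\ref{thm:main} cannot be replaced by a small multiple of $\|h\|$ for all weights.
Take $K_v=\{0,v\}$ and $a_v=r^{-1/2}$ for $v=1,\dots,r$.
Then $\|h\|=2$, while compressing leg $0$ to a unit vector shows that $\E\|H\|\ge c\sqrt{r/N}$.

\section{The formula.}
\label{sec:formula}

\subsection{Gaussian calculus over tensors.}
Consider square integrable functions $\psi$ of the $g_{v,j}$ with values in $M_N^{\otimes S}$, with inner product $\E\tr(\psi^*\psi')$.
Let $\cE$ be the subspace of \emph{equivariant} functions: those with $\psi(UXU^*)=U\psi(X)U^*$ for every product unitary $U=\bigotimes_sU_s$.
The $X_v$ act on $\cE$ by left multiplication.

The Wiener chaos decomposition gives $\cE=\bigoplus_{\bm\in\N^V}\cE_\bm$, where $m_v\geq0$ is the Hermite degree in the variables $(g_{v,j})_j$.
We put $d_s=d_s(\bm)=\sum_{v:\,s\in K_v}m_v$, and write $\sm_v$ and $\sd_s$ for the operators equal to $m_v$ and $d_s$ in degree $\bm$.
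We write $\bm+v$ for the result of adding one to $m_v$.

\begin{thm}\label{thm:formula}
There are a Hilbert space $\cD=\bigoplus_\bm\cD_\bm$, isometries $L_v$ taking $\cD_\bm$ to $\cD_{\bm+v}$, and isometric inclusions $\cE_\bm\subseteq\cD_\bm$, with the following properties.
\begin{enumerate}
\item The family $(L_v)$ is a direct sum of copies of $(\ell_v)$. In one of them, $\delta_e$ is the constant function $1$.
\item If $d_s<N$ for all $s$, then $\cE_\bm=\cD_\bm$.
\item On homogeneous vectors of $\cE$ we have $X_v=L_v+L_v^*+B_v+B_v'$. Here $B_v:\cE_\bm\to\cD_{\bm+v}$ has norm at most
\[\frac{\sqrt{m_v+1}}{N}\sum_{s\in K_v}\sqrt{d_s+1},\]
and $B_v':\cE_{\bm+v}\to\cE_\bm$ is the restriction of its adjoint.
\end{enumerate}
\end{thm}

\begin{proof}
We first describe $\cE_\bm$.
Introduce $m_v$ \emph{particles} of type $v$ for each $v$, and let $I_s$ consist of a symbol $0$ and the particles whose type uses $s$.
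Thus $\#I_s=d_s+1$.
The first chaos of $X_v$ is identified with $M_N^{\otimes K_v}$ by $g_{v,j}\mapsto e_{v,j}$, and the higher chaoses with its symmetric powers.
So the matrix-valued functions of degree $\bm$ are the tensors in
\[\bigotimes_{s\in S}M_N^{\otimes I_s}\]
which are invariant under permutations of particles of the same type; the slots labelled $0$ hold the value of the function.
Let $\Pi$ denote averaging over these permutations.

Equivariance means invariance, for each $s$, under simultaneous unitary conjugation of all the factors of $M_N^{\otimes I_s}$.
For a finite set $I$, let $\rho_I:\ell^2(\Sym I)\to M_N^{\otimes I}$ be the representation of the group algebra permuting the factors of $(\C^N)^{\otimes I}$.
By Schur--Weyl duality,
\[\cE_\bm=\Pi\bigotimes_s\ran\rho_{I_s}.\]

Multiplication by $g_{v,j}$ is the sum of the creation operator $\psi\mapsto\sqrt{m_v+1}\,\Pi(\psi\otimes e_{v,j})$ and its adjoint.
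Moreover $N^{-\#K_v}\sum_je_{v,j}\otimes e_{v,j}$ is the tensor flip.
Hence $X_v=Y_v+Y_v^*$, where both terms preserve equivariance and, with $i$ denoting the new particle,
\begin{equation}\label{eq:Y}
Y_v\psi=\sqrt{m_v+1}\ \Pi\Big(\bigotimes_{s\in K_v}\rho_{I_s\cup\{i\}}\big((0\ i)\big)\Big)(\psi\otimes1).
\end{equation}

Next we orthonormalize the permutations on each leg separately.
Write $|\pi|$ for the least number of transpositions with product $\pi$, and let $G_I$ be the central element $\sum_{\pi\in\Sym I}N^{-|\pi|}\pi$, acting by left multiplication.
Then $\|\rho_I(f)\|^2=\ip{f}{G_If}$.
So $G_I\ge0$, and
\[\Theta_I:\rho_I(f)\mapsto G_I^{1/2}f\]
is a well-defined isometry onto $\ran G_I$ which commutes with left multiplication and with conjugation by $\Sym I$.
We set
\[\cD_\bm=\Pi\bigotimes_s\ell^2(\Sym I_s),\]
where permutations of particles act by conjugation, and include $\cE_\bm$ in $\cD_\bm$ by $\bigotimes_s\Theta_{I_s}$.

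Let $I'=I\cup\{i\}$, let $\iota:\ell^2(\Sym I)\to\ell^2(\Sym I')$ be the inclusion, and let $J=\sum_{j\in I}(j\ i)$ be the Jucys--Murphy element.
Each permutation of $I'$ is uniquely of the form $\pi$ or $(j\ i)\pi$ with $\pi\in\Sym I$, and $|(j\ i)\pi|=|\pi|+1$.
This gives Jucys' factorization
\begin{equation}\label{eq:jucys}
G_{I'}=(1+J/N)\,G_I.
\end{equation}
As $\|J\|\le\#I$, induction shows that $G_I$ is invertible when $\#I\le N$, which proves (2).

The factors in \eqref{eq:jucys} are commuting self-adjoint operators, and $G_I$ and $G_{I'}$ are positive.
Hence $G_{I'}^{1/2}=(1+J/N)_+^{1/2}G_I^{1/2}$, where $t_+=\max(t,0)$.
In other words, the maps $\Theta$ turn the isometry $\psi\mapsto\psi\otimes1$ into the restriction of $(1+J/N)_+^{1/2}\iota$ to $\ran G_I$.
So \eqref{eq:Y} becomes the exact formula
\begin{equation}\label{eq:exact}
Y_v=\sqrt{m_v+1}\ \Pi\bigotimes_{s\in K_v}(0\ i)\Big(1+\frac{J_s}{N}\Big)_+^{1/2}\iota_s\qquad\text{on }\cE_\bm,
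\end{equation}
with the identity on the other legs.
We define $L_v$ on all of $\cD_\bm$ by deleting the square roots:
\begin{equation}\label{eq:L}
L_v=\sqrt{m_v+1}\ \Pi\bigotimes_{s\in K_v}(0\ i)\,\iota_s.
\end{equation}
That these are isometries satisfying (1) is proven below as Proposition~\ref{prop:diagrams}.

It remains to check (3) for $B_v=Y_v-L_v$.
The vectors $(j\ i)\iota f$, $j\in I$, are supported on distinct cosets, so $\|J\iota f\|=\sqrt{\#I}\,\|f\|$.
Since $|(1+t)_+^{1/2}-1|\le|t|$ for all real $t$,
\[\big\|(1+J_s/N)_+^{1/2}\iota_s-\iota_s\big\|\le\sqrt{d_s+1}/N.\]
Both of these maps are isometric on $\ran G_{I_s}$, so exchanging the factors of \eqref{eq:exact} one at a time gives the bound on $B_v$.
Finally, $\iota$ maps $\ker G_I$ into $\ker G_{I'}$ by \eqref{eq:jucys}, so $\iota^*$ maps $\ran G_{I'}$ into $\ran G_I$.
Thus $L_v^*$ preserves $\cE$, and $Y_v^*-L_v^*=B_v'$ on $\cE_{\bm+v}$.
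\end{proof}

From now on we also write $x_v$ for $L_v+L_v^*$; by (1), this changes no norms or spectra.

\begin{cor}\label{cor:compare}
Let $\psi\in\cE$ be a finite sum of homogeneous vectors. Then
\begin{equation}\label{eq:local}
\|(X_v-x_v)\psi\|\le\frac2N\Big\|\sum_{s\in K_v}(\sd_s+1)\psi\Big\|,
\end{equation}
and, in the setting of Theorem~\ref{thm:main},
\begin{equation}\label{eq:form}
|\ip{\psi}{(H-h)\psi}|\le\frac2N\sum_{s\in S}\ip{\psi}{(\sd_s+1)\psi}.
\end{equation}
\end{cor}

\begin{proof}
The first bound holds because $m_v\le d_s$ for $s\in K_v$, and each of $B_v,B_v'$ takes distinct degrees to distinct degrees.
For the second, Cauchy--Schwarz in $\bm$ gives
\[|\ip{\psi}{B_v\psi}|\le\frac1N\sum_{s\in K_v}\|\sm_v^{1/2}\psi\|\,\|(\sd_s+1)^{1/2}\psi\|.\]
Multiply by $2|a_v|$, sum over $v$, and note that $\sum_{v:\,s\in K_v}|a_v|\,\|\sm_v^{1/2}\psi\|\le\|\sd_s^{1/2}\psi\|$ by \eqref{eq:norm}.
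\end{proof}

Notice that \eqref{eq:form} is useful as long as the \emph{average} degree per leg is small compared with $N$, however large the total degree may be.

\subsection{Norms.}
We will use the genus expansion.
Since $\E[X_v\otimes X_v]$ is the tensor product over $s\in K_v$ of $N^{-1}$ times the flip, Wick's formula gives
\begin{equation}\label{eq:wick}
\E\tr(X_{v_1}\cdots X_{v_{2p}})=\sum_\pi\prod_{s\in S}N^{-2g_s(\pi)}.
\end{equation}
Here $\pi$ runs over pairings whose chords join equal indices, and $g_s(\pi)$ is the genus of the diagram formed by the chords which use $s$.
The corresponding moment of the $x_v$ counts the pairings for which every $g_s$ vanishes, that is, in which crossing chords share no leg \cite{BS}.

Let us first justify \eqref{eq:size}.
Assign each $v$ to one leg in $K_v$.
The variables assigned to a given leg are free, so their weighted sum is semicircular of variance at most $1$; hence $\|h\|\le2n$.
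For the other bound, suppose $\sigma>0$ and let $p=\lceil\sigma^2/2k\rceil$.
Label the chords of any pairing of $2p$ points successively by indices with disjoint sets $K_v$.
At each step the excluded indices have $\sum a_v^2\le k(p-1)\le\sigma^2/2$.
So $\tau(h^{2p})\ge p!\,(\sigma^2/2)^p$, which gives the claim.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\deg f\le m$, then $f(H)\in\cE$ has total degree at most $m$, so that $\sum_sd_s\le km$ on its components.
By \eqref{eq:form}, Lemma~\ref{lem:cheb} applies and gives
\[\E\|H\|\le\Big(\|h\|+\frac{2(km+n)}{N}\Big)\cosh\frac{\log(8N^n)}{2m}.\]
Take $m=\lceil nN^{1/3}(\log N)^{2/3}\rceil$.
The argument of $\cosh$ is at most $2(\log N/N)^{1/3}$, and $\|h\|\le2n$.
The upper bound follows.

For the lower bound, every term in the expansion of $\E\tr H^{2p}$ by \eqref{eq:wick} is non-negative, so $\E\|H\|^{2p}\ge\tau(h^{2p})$.
Proposition~\ref{prop:haagerup} below, applied to $h^p$, gives
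\begin{equation}\label{eq:moment}
\tau(h^{2p})\ge\|h\|^{2p}\binom{kp+n}{n}^{-4}\ge\|h\|^{2p}\big(e(1+kp/n)\big)^{-4n}.
\end{equation}
Taking $2p$-th roots and using \eqref{eq:conc} and \eqref{eq:size}, we find
\[\E\|H\|\ge\|h\|-\frac{4n^2}{p}\log\big(e(1+kp/n)\big)-C\sqrt{\frac{np}{N^\kappa}}.\]
Now take $p=\lceil nN^{\kappa/3}(\log N)^{2/3}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $m=\lceil N\theta^{2/3}\rceil\le N$.
By \eqref{eq:local}, on vectors of $M_D(\C)\otimes\cE$ of total degree at most $q(m+1)$, the operator $X_v-x_v$ has norm at most $C_{k,q}m/N$, and so $X_v$ has norm at most $C_{k,q}$.
Expand
\[X_{v_1}\cdots X_{v_r}-x_{v_1}\cdots x_{v_r}=\sum_jx_{v_1}\cdots x_{v_{j-1}}(X_{v_j}-x_{v_j})X_{v_{j+1}}\cdots X_{v_r}.\]
This shows that $\|(P(X)-P(x))\psi\|\le C_{k,q}(m/N)\|\psi\|$ for $\psi=f(P(X))$ with $\deg f\le m$.
Apply Lemma~\ref{lem:cheb} in dimension $DN^n$, with $\Lambda=\|P(x)\|+C_{k,q}\theta^{2/3}$.
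The argument of $\cosh$ is at most $2\theta^{1/3}$, and $\|P(x)\|\le2^q$, so the result follows.
\end{proof}

\subsection{Free energy.}
\begin{proof}[Proof of Theorem~\ref{thm:free}]
Write $F_N(\beta)=\beta^{-1}\E\log\tr e^{\beta H}$ and $F(\beta)=\beta^{-1}\log\tau(e^{\beta h})$, and let $\beta_0=\sqrt{2\log N}$.

Suppose first that $\beta\le\beta_0$.
For $z\in[0,1]^S$ set
\[Z(z)=\sum_{p\ge0}\frac1{p!}\sum_{v_1,\dots,v_p}a_{v_1}^2\cdots a_{v_p}^2\int\prod_sz_s^{g_s}\,dt\,dt'.\]
The integral is over $0<t_j<t_j'<\beta$ for $j=1,\dots,p$, and $g_s$ refers to the pairing with chords $\{t_j,t_j'\}$ labelled $v_j$.
By \eqref{eq:wick}, $Z(N^{-2},\dots,N^{-2})=\E\tr e^{\beta H}$ and $Z(0)=\tau(e^{\beta h})$.

Fix all coordinates but $z_s$.
Deleting chords does not increase any genus, and the total weight of a chord using $s$ is at most $\beta^2/2$.
Deleting all such chords, we obtain $Z|_{z_s=1}\le e^{\beta^2/2}Z|_{z_s=0}$.
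As $Z$ is a power series in $z_s$ with non-negative coefficients,
\[Z|_{z_s=N^{-2}}\le\big(1+N^{-2}(e^{\beta^2/2}-1)\big)Z|_{z_s=0}\le\Big(1+\frac{\beta^2}{2N}\Big)Z|_{z_s=0}.\]
Changing one coordinate at a time shows that $\log\E\tr e^{\beta H}$ exceeds $\beta F(\beta)$ by an amount in $[0,n\beta^2/2N]$.
By Gaussian concentration it exceeds $\beta F_N(\beta)$ by an amount in the same interval.
Hence $|F_N(\beta)-F(\beta)|\le n\beta_0/2N$.

Next, put $y=\beta\|h\|\le2\beta n$ and keep only the term of order $2p=2\lfloor y/2\rfloor$ in the series for $\tau(e^{\beta h})$.
Stirling's formula gives $y^{2p}/(2p)!\ge e^{y-3}/\sqrt{1+y}$.
So \eqref{eq:moment} yields, for every $\beta>0$,
\[F(\beta)\ge\|h\|-C_k\,n\log(2+\beta)/\beta.\]
Both $F_N$ and $F$ are non-decreasing, and they are bounded by $\E\|H\|$ and $\|h\|$ respectively.
For $\beta\ge\beta_0$ they therefore both lie between $F(\beta_0)-n\beta_0/2N$ and $\|h\|+C_kn(\log N/N)^{2/3}$.
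This interval has length at most $C_kn\log\log N/\sqrt{\log N}$.
\end{proof}

\subsection{Two facts about words.}
\begin{prop}\label{prop:diagrams}
The operators \eqref{eq:L} form a direct sum of copies of $(\ell_v)$, one of which has $\delta_e=1\in\cD_0$.
\end{prop}

\begin{proof}
A \emph{diagram} is a tuple $\pi=(\pi_s)\in\prod_s\Sym I_s$, taken up to permutations of particles of the same type.
The normalized indicator functions $\delta_\pi$ of these orbits form an orthonormal basis of $\cD$.
Let $v\pi$ be the diagram obtained by adding a particle $i$ of type $v$ and replacing $\pi_s$ by $(0\ i)\pi_s$ for $s\in K_v$.
Each of these new permutations sends $i$ to $0$, so every symmetry of $v\pi$ fixes $i$.
Thus $\pi$ and $v\pi$ have the same stabilizer, and the orbit of $v\pi$ is $m_v+1$ times as large as that of $\pi$.
This is exactly what is needed for $L_v\delta_\pi=\delta_{v\pi}$.
Operations with disjoint sets $K_v$ commute, so $\cW$ acts on diagrams.

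Say that $v$ is \emph{on top} of $\pi$ if some particle $i$ of type $v$ has $\pi_s(i)=0$ for all $s\in K_v$.
Such a particle is unique, so $v$ is on top of $\pi$ if and only if $\pi=v\pi'$, and then $\pi'$ is unique.
Two distinct letters on top of the same diagram share no leg.
Call a diagram with nothing on top a \emph{root}.
By induction on the number of particles, every diagram is of the form $u\pi$ with $u\in\cW$ and $\pi$ a root.
We must show that this expression is unique.

We claim that if $\pi$ is a root and $v$ is on top of $u\pi$, then $v$ is a left divisor of $u$.
Indeed, $u=wu'$ for some letter $w$.
If $w\ne v$, then both are on top, so $K_v\cap K_w=\emptyset$.
Then $v$ is on top of $u'\pi$, hence divides $u'$ by induction, and hence divides $u$.

Now suppose $u\pi=u_1\pi_1$ with $\pi,\pi_1$ roots.
By the claim, a first letter of either word can be cancelled from both sides.
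Repeating this gives $u=u_1$ and $\pi=\pi_1$.
So $\cD$ contains one copy of $\cF$ for each root, and the empty diagram is a root.
\end{proof}

The second fact is a Haagerup inequality.
Its proof follows a well-known pattern (compare \cite{Boz}); what matters here is that the constant does not involve $\#V$.

\begin{prop}\label{prop:haagerup}
If $T$ is a polynomial of degree at most $m$ in the $x_v$, then $\|T\|\le\binom{km+n}{n}^2\tau(T^*T)^{1/2}$.
\end{prop}

\begin{proof}
For $u=v_1\cdots v_j$ put $\ell_u=\ell_{v_1}\cdots\ell_{v_j}$ and $\ell_u'=\ell_{v_1}^*\cdots\ell_{v_j}^*$.
For $w\in\cW$ let $W(w)=\sum_{w=uu'}\ell_u\ell'_{u'}$.
By \eqref{eq:rel}, $\ell_v^*\ell_u$ equals $\ell_{v^{-1}u}$ if $v$ is a left divisor of $u$, equals $\ell_u\ell_v^*$ if $u$ uses no leg of $K_v$, and is zero otherwise.
In a factorization $vw=uu'$, either $v$ is a left divisor of $u$, or else $u$ uses no leg of $K_v$ and $v$ is a left divisor of $u'$.
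Together these give
\[x_vW(w)=W(vw)+W(v^{-1}w),\]
the last term being absent unless $v$ is a left divisor of $w$.
Hence $T=\sum_{|w|\le m}c_wW(w)$, and $\sum|c_w|^2=\tau(T^*T)$ because $W(w)\delta_e=\delta_w$.

Two left divisors of a word which have the same profile are equal: their letters on each leg form the same sequence, so first letters can be cancelled one by one.
The isometries $\ell_u$ with $u$ of a given profile therefore have orthogonal ranges.
Split $T=\sum_{u,u'}c_{uu'}\ell_u\ell'_{u'}$ according to the profiles of $u$ and $u'$, each of which takes at most $\binom{km+n}{n}$ values.
The norm of each part is at most the Hilbert--Schmidt norm of its matrix $(c_{uu'})$, in which every $c_w$ appears at most once.
\end{proof}

\section{Further considerations.}
\label{sec:further}

\subsection{Other ensembles.}
We turn to Theorem~\ref{thm:bounded}.
Positivity of moments is no longer available, so we will transport test vectors in both directions.
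To do so we need to shorten words without much affecting the $x_v$.
Let $\cF_M\subset\cF$ be spanned by the words with $d_s<M$ for all $s$.

\begin{lem}\label{lem:cut}
There are isometries $Q_r:\cF\to\cF_M\otimes\cF$, indexed by $r\in(\Z/M\Z)^S$, such that for uniformly random $r$, every $v$ and every $\xi\in\cF$,
\[\E_r\big\|\big((x_v\otimes1)Q_r-Q_rx_v\big)\xi\big\|^2\le\frac{32k}{M}\|\xi\|^2.\]
\end{lem}

\begin{proof}
In a word $w$, number the letters using $s$ from right to left.
Mark a letter if, for some leg $s$ that it uses, its number is $r_s$ modulo $M$.
Write $w=uu'$, where $u'$ consists of the marked letters together with all letters that lie to the right of a marked letter in every spelling of $w$.
Set $Q_r\delta_w=\delta_u\otimes\delta_{u'}$, which defines an isometry.
The letters of $u$ using $s$ are unmarked and consecutively numbered, so $d_s(u)<M$.

Suppose $r_s\notin\{d_s(w),d_s(w)+1\}$ modulo $M$ for all $s\in K_v$.
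Then a letter $v$ added to or removed from the left of $w$ is unmarked, and $u'$ is unaffected.
So the operator in the statement vanishes on $\delta_w$.
That operator has norm at most $4$, and for each $w$ the supposition fails with probability at most $2k/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
All constants and all $o(1)$ terms below depend only on $k$ and the fixed data.
Discarding unused legs, we may assume $n\le k\,\#V$.

\emph{Case (1).}
Approximate each $\varphi\in\Phi$ on $[-3,3]$ by a trigonometric polynomial of period $2\pi$ and no larger supremum norm.
Since $\mathbb P(\|X_v\|>3)\to0$ and $\sum_\alpha|c_\alpha|\le\#V$, this changes $\E\lmax(H)$ and $\lmax(h)$ by an arbitrarily small multiple of $\#V$ for large $N$.
After rescaling and enlarging $q$, we may thus assume that the monomials are words in the unitaries $e^{\pm iX_v}$.

For such a word $w$, let $\sd_w$ be the sum of $\sd_s$ over the legs it uses.
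Call $\psi\in\cE$ \emph{low} if it lies in the spectral subspace $\sd_w\le R\sqrt N$, for some $R$ fixed as $N\to\infty$.
We claim that
\begin{equation}\label{eq:low}
\|(w(X)-w(x))\psi\|=o(1)\|\psi\|\qquad\text{uniformly for low }\psi.
\end{equation}
Let $v$ occur in $w$.
Then $X_v$ takes low vectors to low vectors, with a larger $R$.
By \eqref{eq:local}, $f(X_v)-f(x_v)$ is therefore $O(N^{-1/2})$ on low vectors for each fixed polynomial $f$.
Let $f$ be the Taylor polynomial with $|e^{\pm it}-f(t)|\le|t|^j/j!$.
For a low unit vector $\psi$ we have $\|X_v^j\psi\|\le2^j+o(1)$.
So both $e^{\pm iX_v}\psi$ and $e^{\pm ix_v}\psi$ are within $2^j/j!+o(1)$ of the low vector $f(X_v)\psi$.
As $j$ is arbitrary, \eqref{eq:low} follows by treating the letters of $w$ from right to left.

For the upper bound, let $\beta=N^{1/8}$, $Z=\E\tr e^{\beta H}$, and $\psi=Z^{-1/2}e^{\beta H/2}$, a unit vector in $\cE$.
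By convexity of $\log Z$ in $\beta$ and Jensen's inequality,
\[\ip{\psi}{H\psi}\ge\beta^{-1}\log Z\ge\E\lmax(H)-\beta^{-1}n\log N.\]
Write $\partial_j$ for the derivative in $g_{v,j}$.
Computing in an eigenbasis of $H$ and using $\big(\frac{e^a-e^b}{a-b}\big)^2\le\frac{e^{2a}+e^{2b}}2$, we get
\[\ip{\psi}{\sm_v\psi}=\sum_j\|\partial_j\psi\|^2\le\frac{\beta^2}{4Z}\,\E\tr\Big(e^{\beta H}\sum_j(\partial_jH)^2\Big).\]
By Duhamel's formula and locality, $\partial_jH$ is an integral of terms $A(\partial_jX_v)B$ against a measure of bounded mass, where the measure and the unitaries $A,B$ do not depend on $j$.
Since $\sum_j(\partial_jX_v)^2=1$, the column $(\partial_jH)_j$ has bounded norm.
Hence $\ip{\psi}{\sm_v\psi}\le C\beta^2$, and so $\ip{\psi}{\sd_w\psi}\le CN^{1/4}$ for each monomial $w$.
The component of $\psi$ on which $\sd_w>\sqrt N$ thus has norm $o(1)$.
By \eqref{eq:low},
\[\ip{\psi}{H\psi}\le\ip{\psi}{h\psi}+o(1)\#V\le\lmax(h)+o(1)\#V.\]

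For the lower bound, let $M=\lfloor\sqrt N\rfloor$, and choose a unit vector $\xi\in\cF$ with $\ip{\xi}{h\xi}\ge\lmax(h)-1/N$.
Lemma~\ref{lem:cut} and Duhamel's formula give $\E_r\|((w(x)\otimes1)Q_r-Q_rw(x))\xi\|\le C/\sqrt M$ for each monomial.
So for some $r$ the value of $h\otimes1$ at $Q_r\xi$ is at least $\lmax(h)-o(1)\#V$.
Decomposing along the second tensor factor, we find a unit vector $\psi\in\cF_M$ with $\ip{\psi}{h\psi}\ge\lmax(h)-o(1)\#V$.

By parts (1) and (2) of Theorem~\ref{thm:formula} we may regard $\psi$ as an element of $\cE$, and it is low for every monomial.
Let $\rho=\tr(\psi^*\psi)$, a probability density on the Gaussian space.
By \eqref{eq:low},
\[\E[\rho\,\lmax(H)]\ge\ip{\psi}{H\psi}\ge\lmax(h)-o(1)\#V.\]
The logarithmic Sobolev inequality gives $\E[\rho\log\rho]\le2\sum_v\ip{\psi}{\sm_v\psi}\le2M\,\#V$, and $\lmax(H)$ is $C\sqrt{\#V/N}$-Lipschitz.
So by \eqref{eq:conc}, removing $\rho$ costs at most $C\,\#V\sqrt{M/N}=o(1)\#V$.

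\emph{Case (2).}
We use the coupling of Collins and Male \cite{CM}.
Let $\gamma$ be the semicircle law and $G$ its distribution function.
Give $U_v$ the same eigenvectors as $X_v$, with eigenvalues matched in order.
Both the eigenangles of $U_v$ divided by $2\pi$ and the eigenvalues of $G(X_v)$ equidistribute in $[0,1]$, so $\E\|U_v-e^{2\pi iG(X_v)}\|\to0$.
The $e^{2\pi iG(x_v)}$ are $\varepsilon$-free Haar unitaries, and case (1) applies.

\emph{Case (3).}
Let $\varphi$ be the non-decreasing map on $(-2,2)$ carrying $\gamma$ to $\mu$, extended to $\R$ by its limits at $\pm2$.
We may take $y_v=\varphi(x_v)$.
The difficulty is that $\varphi$ may jump.
For $\eta>0$ let $\varphi_\pm(t)=\eta^{-1}\int_\eta^{2\eta}\varphi(t\pm t')\,dt'$, and put $h_\pm=\sum_va_v\varphi_\pm(x_v)$, so that $h_-\le h\le h_+$.
Couple eigenvectors as before.
Comparing ordered eigenvalues, the hypotheses on $A_d$ show that for each $v$, with probability $1-o(1)$,
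\[\varphi_-(X_v)-\eta\le U_vA_{N^{\#K_v}}U_v^*\le\varphi_+(X_v)+\eta.\]
All these matrices are uniformly bounded, so failures contribute $o(1)\#V$ in expectation.
In view of case (1), it suffices to show that for each $\delta>0$ we have $\lmax(h_+)\le\lmax(h_-)+2\delta\,\#V$ once $\eta$ is small in terms of $\delta$ and $\mu$.

Choose $c\in(0,1)$ such that $\varphi$ varies by at most $\delta$ on each of $(-\infty,-2+2c]$ and $[2-2c,\infty)$.
For $4\eta<c$, let $\chi$ be the increasing homeomorphism of $[-2,2]$ which equals $t+4\eta$ on $[-2+c,2-c]$ and is affine on the two remaining intervals.
Then $\varphi_+\le\varphi_-\circ\chi+\delta$.
Composition with $\chi$, weighted by the square root of the Radon--Nikodym derivative, is a unitary $T$ of $L^2(\gamma)$ which conjugates multiplication by $\varphi_-$ to multiplication by $\varphi_-\circ\chi$.
As $\eta\to0$ we have $\|T1-1\|\to0$.
Composing $T$ with a small plane rotation, we obtain for small $\eta$ a unitary $T'$ with
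\[T'1=1\qquad\text{and}\qquad\varphi_+\le T'\varphi_-T'^*+2\delta.\]

Now $\cF$ is the graph product of copies of the pointed Hilbert space $(L^2(\gamma),1)$ in the sense of \cite{CF}: a direct sum, over reduced words, of tensor powers of $L^2(\gamma)\ominus\C1$.
It carries normal representations $\lambda_v$ of $B(L^2(\gamma))$, and $x_v$ is the image under $\lambda_v$ of multiplication by the variable.
Applying $T'$ in every tensor factor gives a unitary of $\cF$ which conjugates $\lambda_v(b)$ to $\lambda_v(T'bT'^*)$ for all $v$ and $b$.
So $h_+$ is bounded above by a unitary conjugate of $h_-+2\delta\,\#V$, as required.
\end{proof}

\subsection{Applications of the main results.}
We give two consequences of Theorem~\ref{thm:main} in which $N$ is fixed and $n\to\infty$.
The first concerns the mean-field spin glass with generic $k$-body interactions.
The estimate of $\|h\|$ in its proof is in the spirit of \cite{BKM,BK2}.

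\begin{cor}
Let $k\ge2$, let $K_v$ run over all $k$-element subsets of $S$, and let $H=\binom{n-1}{k-1}^{-1/2}\sum_vX_v$.
As $n\to\infty$, every limit point of $\E\|H\|/n$ lies within $C_k(\log N/N)^{2/3}$ of the interval
\[\Big[\frac{2}{k^{3/2}}\Big(1-\frac{2\log k}{k}\Big),\ \frac{2}{k^{3/2}}\Big].\]
\end{cor}

\begin{proof}
Write $h=b+b^*$ with $b=\binom{n-1}{k-1}^{-1/2}\sum_v\ell_v$.
Here $\varepsilon$ is the adjacency matrix of the Kneser graph, whose eigenvalues are $(-1)^j\binom{n-k-j}{k-j}$ for $0\le j\le k$.
Its density is $\varrho=\binom{n-k}k/\binom nk=1-k^2/n+O(n^{-2})$.
On words of length $p$ we have $\sum_v\ell_v\ell_v^*\le\min(p,n/k)$.
Separating the top eigenvalue of $\varepsilon$ in \eqref{eq:rel}, we obtain on these words
\[n/k-p\le b^*b-\varrho\,bb^*\le n/k+O(1).\]
The second inequality gives $\|h\|\le2\|b\|\le(2+o(1))nk^{-3/2}$.

Put $r_p=\|b^{p+1}\delta_e\|^2/\|b^p\delta_e\|^2$.
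By Cauchy--Schwarz, $\|b^*b^p\delta_e\|^2\ge r_{p-1}\|b^p\delta_e\|^2$.
The first inequality then gives $r_p\ge n/k-p+\varrho r_{p-1}$, whence
\[r_p\ge(n/k-p)\frac{1-\varrho^{p+1}}{1-\varrho}.\]
For $p$ between $n\log k/k^2$ and twice that number, this is at least $(1-o(1))n^2k^{-3}(1-2\log k/k)^2$.
The compression of $h$ to the span of the corresponding vectors $b^p\delta_e$ is a Jacobi matrix, of size tending to infinity, with off-diagonal entries $\sqrt{r_p}$.
Its norm is at least $(2-o(1))\min\sqrt{r_p}$.
We conclude by Theorem~\ref{thm:main}.
\end{proof}

The second says that drawing the interactions at random does not make ground state energies easy to approximate.

\begin{cor}
Assume $\mathsf{NP}\not\subseteq\mathsf{BPP}$, and let $\delta>0$.
For all sufficiently large $\Delta$ there is an $N$ with the following property.
Given a graph $\cG$ of maximum degree $\Delta$, let $H=\sum_vX_v$ as in Subsection~\ref{ss:ex}.
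No polynomial-time algorithm can, for every such $\cG$, approximate $\|H\|$ within a factor $\Delta^{1/2-\delta}$ with probability at least $9/10$ over the choice of the $X_v$.
\end{cor}

\begin{proof}
We have $k=\Delta+1$, $n\le(\Delta+1)\#V$, and $\alpha\ge\#V/(\Delta+1)$.
Apply Theorem~\ref{thm:main} and concentration to $H/\sqrt2$.
For $N$ large in terms of $\Delta$ alone, $\big|\|H\|-\|h\|\big|\le\alpha$ with probability at least $9/10$, and this survives rounding the entries to a fixed precision.
By \eqref{eq:alpha} we then have $\alpha\le\|H\|\le3\sqrt{\Delta+1}\,\alpha$.
Sampling $H$ and running the algorithm would approximate $\alpha$ within a factor $O(\Delta^{1-\delta})$, with probability at least $4/5$.
But Trevisan \cite{Tr} showed that approximating $\alpha$ within $\Delta/2^{O(\sqrt{\log\Delta})}$ in graphs of maximum degree $\Delta$ is $\mathsf{NP}$-hard under randomized reductions.
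\end{proof}

\end{document}
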